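\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{obs}{Observation}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\newcommand{\eps}{\varepsilon}

\title{Rank-One Matrix Approximation in the Infinity Norm:\\ The Best Polynomial-Time Ratio Is $31/27$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a matrix $M$, we look for a matrix $X$ of rank at most one that minimizes $\max_{i,j}|M_{ij}-X_{ij}|$. Gillis and Shitov showed that the decision version of this problem is NP-complete, while column selection approximates the optimum within a factor of~$2$. In this paper, we determine the approximability of the problem exactly. We give a deterministic polynomial-time algorithm, based on 2-SAT, whose error is at most $31/27$ times the optimum. We also prove that every smaller constant ratio is NP-hard to achieve, even for matrices whose entries take four fixed values.
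\end{abstract}

\section{Introduction}

Approximating a matrix by one of low rank is a basic task in numerical linear algebra and data analysis. When every single entry has to be reproduced accurately, the natural measure of error is $\|M-X\|_\infty=\max_{i,j}|M_{ij}-X_{ij}|$. This leads to the problem of $\ell_\infty$ low-rank approximation ($\ell_\infty$ LRA): given $M\in\mathbb{Q}^{m\times n}$ and $r$, solve
\begin{equation}\label{lra}
e_r(M)=\min_{X\in\mathbb{R}^{m\times n}}\ \|M-X\|_\infty\quad\text{such that}\quad\rank(X)\le r .
\end{equation}
The minimum is attained because the feasible set is closed. We are mostly concerned with $r=1$, and we write $e(M)=e_1(M)$. An algorithm has \emph{ratio} $c$ if it always returns a feasible $X$ with $\|M-X\|_\infty\le c\,e_r(M)$. Running times are measured in the binary length of the input.

\subsection{Previous results and applications}

Problem~\eqref{lra} arises, for instance, when a low-rank matrix has to be recovered from its rounded entries~\cite{GS}. Gillis and Shitov~\cite{GS} proved that deciding whether $e(M)\le k$ is NP-complete. Their reduction separates the values $3/2-0.001n^{-6}$ and $3/2$, so it does not exclude any constant ratio larger than one. They also showed that the decision problem is easy once the signs of the two factors are known. Rubei~\cite{Rubei} studied the related question of when an interval matrix contains a matrix of rank one. Morozov, Smirnov and Zamarashkin~\cite{MSZ} compute optimal rank-one approximations by running alternating minimization from a set of sign patterns, which may be exponentially large.

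Regarding approximation algorithms, Chierichetti et al.~\cite{CGK} proved that selecting $r$ columns of $M$ gives ratio $r+1$, and Dan et al.~\cite{Dan} showed that this analysis is tight for infinitely many $r$. For $r=1$ the ratio is $2$, and we know of no better published guarantee. For the entry-wise $\ell_p$ norm and fixed rank, polynomial-time approximation schemes (for integer entries of polynomial magnitude) were given by Ban et al.~\cite{Ban} for $0<p<2$, and recently by Anderson, Bakshi and Hopkins~\cite{ABH} for even $p>2$. These schemes do not cover $p=\infty$.

\subsection{Outline of the paper and contributions}

Our main result (Theorem~\ref{thmain}) is the following.
\begin{quote}
\emph{Unless $\mathrm{P}=\mathrm{NP}$, rank-one $\ell_\infty$ LRA has a polynomial-time algorithm with ratio $c$ if and only if $c\ge 31/27$.}
\end{quote}
The constant arises as $1+\max_{0\le t\le1}t^2(1-t)$.

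In Section~\ref{secgap}, we give an algorithm that, for a given $k$, either finds an approximation with error at most $31k/27$ or establishes that $e(M)>k$. In Section~\ref{sechard}, we prove that it is NP-hard to distinguish $e(M)\le135$ from $e(M)=155=\frac{31}{27}\cdot135$. We deduce the same inapproximability for positive matrices and any fixed $r\ge2$, which answers a question raised in Section~4 of the arXiv version of~\cite{GS}. In Section~\ref{secopt}, we remove the need to know $k$, without any loss in the ratio.

Three ideas are taken from~\cite{GS}: the graph of large entries, the linearization for fixed signs, and the use of a large diagonal to detect cycles in a two-colored directed graph. The new ingredients are the selection of signs by 2-SAT, the inequalities of Lemma~\ref{lemscalar}, and a reduction that matches their equality case.

\section{Gap version of rank-one $\ell_\infty$ LRA}\label{secgap}

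For a constant $c\ge1$, we consider the following problem. The case $c=1$ is the decision problem of~\cite{GS}.

\begin{problem}\label{probgap} (GAP$_c$)

\noindent Given: A rational matrix $M$ and a rational $k>0$ such that either $e(M)\le k$ or $e(M)>ck$.

\noindent Question: Which of the two cases holds?
\end{problem}

\subsection{Fixed signs}

In this section, rows and columns are indexed by disjoint sets, $i$ denotes a row and $j$ a column. A \emph{solution} for $(M,k)$ is a pair $(u,v)$ with $\|M-uv^T\|_\infty\le k$. Let $G_b(M,k)$ be the bipartite graph on the rows and columns in which $ij$ is an edge if $|M_{ij}|>k$. An isolated row or column can be approximated by zeros, so we delete all isolated vertices.

A solution then has no zero entry, and we write $u_i=s_iw_i$ and $v_j=s_jw_j$ with signs $s_i,s_j\in\{-1,1\}$ and $w>0$. The signing $s$ must be \emph{consistent}, that is, $s_is_jM_{ij}>0$ on every edge. A connected component has either no consistent signing or exactly two opposite ones. Put
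\[
a_{ij}=|M_{ij}|-k,\qquad b_{ij}=k+s_is_jM_{ij}.
\]
For a consistent $s$, a vector $w>0$ gives a solution if and only if
\begin{equation}\label{sys}
w_iw_j\ge a_{ij}\ \text{ for all edges } ij,\qquad w_iw_j\le b_{ij}\ \text{ for all } i,j.
\end{equation}
This is impossible if some $b_{ij}\le0$. Otherwise, in the unknowns $\xi_i=1/w_i$ and $\xi_j=w_j$, the system reads $\xi_i\le\xi_j/a_{ij}$ and $\xi_j\le b_{ij}\xi_i$. We can therefore use the standard theory of difference constraints~\cite[Section~24.4]{CLRS}, written multiplicatively.

\begin{obs}\label{obspath}
Consider finitely many inequalities $\xi_z\le c\,\xi_y$ with positive coefficients and positive unknowns, and represent each by an arc from $y$ to $z$ of weight $c$. The system is feasible if and only if the product of the weights on every simple directed cycle is at least one. If it is feasible and $z$ is reachable from $y$, then the maximum of $\xi_z/\xi_y$ is attained and equals the smallest product along a path from $y$ to $z$. For rational data, the Bellman--Ford algorithm tests feasibility, and finds a rational solution and these maxima, in polynomial time.
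\end{obs}

\begin{lemma}[{cf.~\cite[Lemma~1]{GS}}]\label{lemfixed}
Let $M$, a rational $k'>0$ and a signing $s$ be given. If some real $x\ge0$ satisfies $|M_{ij}-s_is_jx_ix_j|\le k'$ for all $i,j$, then a rational solution for $(M,k')$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
On the non-isolated vertices of $G_b(M,k')$, the vector $x$ is positive and $s$ is consistent. Hence~\eqref{sys}, with $k'$ in place of $k$, is feasible, and Observation~\ref{obspath} applies.
\end{proof}

\subsection{Choosing the signs}

We will guess the position and the absolute value of the largest entry of $uv^T$, fix the signs that this guess forces, and test the other components two at a time.

Fix a row $i_0$ and a column $j_0$, called the \emph{pivots}. Let $W$ be a union of components that contains the pivots, and let $s$ be a consistent signing of $W$. We define $I(W,s)$ as the set of values of $w_{i_0}w_{j_0}$ over all positive $w$ on $W$ that satisfy~\eqref{sys} for $i,j\in W$ together with
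\begin{equation}\label{pivot}
w_i\le w_{i_0},\qquad w_j\le w_{j_0}\qquad(i,j\in W).
\end{equation}
These inequalities read $\xi_{i_0}\le\xi_i$ and $\xi_j\le\xi_{j_0}$, and $w_{i_0}w_{j_0}=\xi_{j_0}/\xi_{i_0}$. Hence $I(W,s)$ is an interval, and membership can be tested by adding two inequalities. Moreover, $i_0$ is reachable from $j_0$ through any neighbor of $i_0$. By Observation~\ref{obspath}, a nonempty $I(W,s)$ therefore contains its left endpoint, which is a positive rational computable in polynomial time.

Let $K_0$ be the union of the one or two components containing the pivots, and fix a consistent signing of $K_0$. For any other component $C$, with consistent signings $s$ and $-s$, put
\[
\theta(C,s)=\min_{ij\text{ edge of }C}\frac{b_{ij_0}\,b_{i_0j}}{a_{ij}},\qquad
\theta(C)=\min\{\theta(C,s),\theta(C,-s)\}.
\]
The signing of $C$ with the larger value of $\theta(C,\cdot)$ is called \emph{preferred}; ties are broken arbitrarily. Since $ij_0$ and $i_0j$ are not edges, the numbers $b_{ij_0}$ and $b_{i_0j}$ lie in $[0,2k]$. Reversing the signs on $C$ turns them into $2k-b_{ij_0}$ and $2k-b_{i_0j}$.

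\begin{algorithm}[ht]
\caption{Selection of signs for $(M,k)$}\label{alg}
\begin{algorithmic}[1]
\STATE Delete the isolated vertices of $G_b(M,k)$. If nothing is left, return the empty signing. If some component has no consistent signing, return NO.
\FOR{all pivots $i_0,j_0$ and all consistent signings of $K_0$}
\FOR{all $\lambda\in\{\theta(C): C\not\subseteq K_0\}\cup\{\infty\}$}
\STATE Let $K$ be the union of $K_0$ and the components with $\theta(C)<\lambda$, and give the latter their preferred signings.
\STATE Call the remaining components \emph{free}. Let $\mathcal F$ consist of the free components and the empty set.
\STATE Collect the left endpoints of the nonempty intervals $I(K\cup C\cup D,s)$, for all $C,D\in\mathcal F$ and all consistent extensions $s$ of the signing of $K$ to $K\cup C\cup D$.
\FOR{each collected number $A\le\lambda$}
\STATE If the signing of $K$ has a consistent extension $s$ to all vertices such that $A\in I(K\cup C\cup D,s)$ for all $C,D\in\mathcal F$, return $s$.
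\ENDFOR
\ENDFOR
\ENDFOR
\STATE Return NO.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lemcomplete}
Algorithm~\ref{alg} runs in polynomial time. If $e(M)\le k$, then it returns a signing.
\end{lemma}

\begin{proof}
All loops have polynomial length. In the innermost test, each free component has two possible signings and each condition involves at most two free components. The test is thus an instance of 2-SAT, which is solvable in polynomial time~\cite{APT}.

Assume that some vertex is left and that $(s,w)$ describes a solution. Choose the pivots so that~\eqref{pivot} holds, sign $K_0$ according to $s$, and put $A^*=w_{i_0}w_{j_0}$. For an edge $ij$ of a component $C\not\subseteq K_0$,
\[
A^*a_{ij}\le(w_iw_{j_0})(w_{i_0}w_j)\le b_{ij_0}b_{i_0j},
\]
so $A^*\le\theta(C,s)$. Take the smallest candidate $\lambda$ with $\lambda\ge A^*$. If $\theta(C)<\lambda$, then $\theta(C)<A^*\le\theta(C,s)$, so $s$ is the preferred signing on $C$. Hence the algorithm signs $K$ according to $s$. All the intervals $I(K\cup C\cup D,s)$ contain $A^*$. The largest of their left endpoints is therefore at most $\lambda$ and belongs to all of them, and the test succeeds for this value of $A$.
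\end{proof}

\subsection{Error of the chosen signs}

The analysis rests on two scalar inequalities. Write $y_+=\max(y,0)$. Given $k>0$, we call a triple $T=(a,p,q)$ of positive numbers \emph{admissible} if
\[
p\le1,\qquad q\le1,\qquad a\le pq,\qquad\sqrt{pq}+\sqrt a\le2k .
\]
For $\delta>0$, we define
\[
\phi(T)=\frac aq,\qquad\rho(T)=\sqrt{(a-\delta)_+\,\frac pq}.
\]
If two positive numbers are bounded by $p$ and $q$ and their product is at least $a$, then $\phi(T)$ is a lower bound on the first one. We will use $\rho(T)$ in place of this number. The parameter $\eps$ below is needed only in Section~\ref{secopt}, and can be set to zero on a first reading.

\begin{lemma}\label{lemscalar}
There is an absolute constant $\gamma\in\{1,2,\dots\}$ with the following property. Let $0\le\eps\le1/100$ and $\delta=\frac4{27}(1-\eps)k$, and let $T=(a,p,q)$ and $T'=(a',p',q')$ be admissible. Then
\begin{itemize}
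\item[(i)] $\rho(T)\rho(T')\le\phi(T)\phi(T')+\delta$, provided that $\eps=0$ or $|a/k-8/15|>\gamma\sqrt\eps$;
\item[(ii)] $\sqrt{(1-\delta)_+}\;\rho(T)\le\phi(T)+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
To an admissible triple we associate $g=\sqrt{pq}$ and $t=\sqrt a/g$. Both lie in $(0,1]$, and
\begin{equation}\label{param}
g(1+t)\le2k,\qquad\phi=pt^2,\qquad\rho^2=p^2\,(t^2-\delta/g^2)_+ .
\end{equation}
We also put $\psi=\frac{27}4t^2(1-t)$, so that $t^2-t^4=\frac4{27}\psi(1+t)$. We have $0\le\psi\le1$, because
\begin{equation}\label{psi}
1-\psi=\tfrac14(3t-2)^2(3t+1).
\end{equation}

(i) Suppose that the inequality fails. Then $a,a'>\delta$. The triple $\bar T=(\sqrt{aa'},\sqrt{pp'},\sqrt{qq'})$ is admissible by the AM--GM inequality. We have $\phi(\bar T)^2=\phi(T)\phi(T')$, and $\rho(\bar T)^2\ge\rho(T)\rho(T')$ because $\sqrt{(a-\delta)(a'-\delta)}\le\sqrt{aa'}-\delta$. Thus $\rho(\bar T)^2-\phi(\bar T)^2>\delta$. Let $g,t,\psi$ be the parameters of $\bar T$. By~\eqref{param} and $pp'\le1$, we get $t^2-t^4>\delta(1+g^{-2})$, that is,
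\begin{equation}\label{three}
\psi\cdot\frac{2g}{1+g^2}\cdot\frac{g(1+t)}{2k}>1-\eps .
\end{equation}
Each of the three factors lies in $[0,1]$, so this is impossible for $\eps=0$.

For $\eps>0$, each factor exceeds $1-\eps$. By~\eqref{psi}, the first gives $|3t-2|<2\sqrt\eps$. The second gives $1-g<\sqrt{2\eps}$. The third then gives $2k=5/3+O(\sqrt\eps)$, where all implied constants are absolute; also $k\ge g/2>2/5$. The numbers $\sqrt{pq}$ and $\sqrt{p'q'}$ are at most one and have product $g^2$, so both are at least $g^2$. Consequently,
\[
\max\{\sqrt a,\sqrt{a'}\}\le2k-g^2=\tfrac23+O(\sqrt\eps),\qquad
\sqrt a\sqrt{a'}=t^2g^2=\tfrac49+O(\sqrt\eps).
\]
It follows that $\sqrt a=2/3+O(\sqrt\eps)$, and hence $a/k=8/15+O(\sqrt\eps)$. This proves (i) for a sufficiently large $\gamma$.

(ii) We may assume $\delta<1$ and $\delta<a$. Let $g,t,\psi$ now be the parameters of $T$. By~\eqref{param} and $p\le1$, it suffices to show that
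\[
F(\delta):=(t^2+\delta)^2-(1-\delta)(t^2-\delta/g^2)\ge0 .
\]
Put $d=\frac2{27}(1-\eps)(1+t)\le\frac4{27}$. Then $dg\le\delta$, and $F$ is increasing on $[0,\delta]$. Using $1-g^2\le1/g-g$, we obtain
\begin{align*}
F(\delta)\ge F(dg)&=d\left(\frac1g+3t^2g-d(1-g^2)\right)-(t^2-t^4)\\
&\ge d\left(\frac{1-d}g+(3t^2+d)g\right)-\frac{2d\psi}{1-\eps}\\
&\ge2d\left(\sqrt{(1-d)(3t^2+d)}-\frac\psi{1-\eps}\right).
\end{align*}
From $t(1-t)\le1/4$ we get $\psi\le\frac{27}{16}t$, that is, $3t^2\ge\frac{256}{243}\psi^2$. Since $\psi\le1$ and $(1-d)(\frac{256}{243}+d)$ is decreasing for $d\ge0$,
\[
(1-d)(3t^2+d)\ge(1-d)\left(\frac{256}{243}+d\right)\psi^2\ge\frac{23}{27}\cdot\frac{292}{243}\,\psi^2=\frac{6716}{6561}\,\psi^2 .
\]
As $6716/6561>(100/99)^2$, we conclude that $F(\delta)\ge0$.
\end{proof}

\begin{lemma}\label{lemround}
Suppose that Algorithm~\ref{alg} returns $s$ on the input $(M,k)$. Let $0\le\eps\le1/100$, and assume that either $\eps=0$ or
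\begin{equation}\label{far}
\left|\frac{|M_{ij}|}k-\frac{23}{15}\right|>\gamma\sqrt\eps\qquad\text{for all }i,j.
\end{equation}
Then there is a real $x\ge0$ such that $|M_{ij}-s_is_jx_ix_j|\le\frac{31-4\eps}{27}\,k$ for all $i,j$.
\end{lemma}

\begin{proof}
Deleted vertices receive the value zero and arbitrary signs, and we may assume that some vertex is left. Consider the pivots and the values of $\lambda,K,\mathcal F,A$ at which the algorithm stops. For an edge $ij$ of a free component $C$, the inequalities $A\le\lambda\le\theta(C)\le\theta(C,-s)$ give
\begin{equation}\label{opposite}
A\,a_{ij}\le(2k-b_{ij_0})(2k-b_{i_0j}).
\end{equation}
After dividing $M$ and $k$ by $A$, we may assume $A=1$. Put $\delta=\frac4{27}(1-\eps)k$. For each ordered pair $C,D\in\mathcal F$, choose a vector $w^{CD}$ witnessing that $1\in I(K\cup C\cup D,s)$. Rescaling its row and column parts by reciprocal factors, we make it equal to one at both pivots. All its entries are then at most one.

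\smallskip
\emph{Step 1: the free vertices.} For free rows and columns, put $p_i=\min(1,b_{ij_0})$ and $p_j=\min(1,b_{i_0j})$. These are upper bounds on the corresponding entries of every $w^{CD}$ in which they occur. In particular, $p_i,p_j>0$ and $a_{ij}\le p_ip_j$ for every edge $ij$ of a free component. By~\eqref{opposite},
\[
\sqrt{p_ip_j}+\sqrt{a_{ij}}\le\frac{b_{ij_0}+b_{i_0j}}2+\frac{(2k-b_{ij_0})+(2k-b_{i_0j})}2=2k .
\]
So the triples $T_{ij}=(a_{ij},p_i,p_j)$ and $T_{ji}=(a_{ij},p_j,p_i)$ are admissible. For a free vertex $y$, which may be a row or a column, define
\[
w_y=\max_z\phi(T_{yz}),\qquad x_y=\max_z\rho(T_{yz}),
\]
where $z$ ranges over the neighbors of $y$. The lower bounds in~\eqref{sys} show that $w_y\le w^{CD}_y$ whenever $y\in C\cup D$.

\smallskip
\emph{Step 2: the vertices of $K$.} We merge the vectors $w^{CD}$ by minima and maxima, in the spirit of the local consistency arguments of~\cite{JCC}. For rows and columns in $K$, put
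\[
w_i=\min_{D\in\mathcal F}\max_{C\in\mathcal F}w_i^{CD},\qquad
w_j=\max_{D\in\mathcal F}\min_{C\in\mathcal F}w_j^{CD},
\]
and let $x_y=\sqrt{(1-\delta)_+}\,w_y$ for $y\in K$. Clearly $w\le1$. We claim that
\begin{equation}\label{merged}
w_iw_j\le b_{ij}\ \text{ for all }i,j,\qquad w_iw_j\ge a_{ij}\ \text{ for all edges $ij$ in }K .
\end{equation}
For the first assertion, let $D$ be the component of $j$ if $j$ is free, and otherwise let $D$ attain the maximum defining $w_j$. Next, let $C$ be the component of $i$ if $i$ is free, and otherwise let $C$ maximize $w_i^{CD}$. In all cases $w_i\le w_i^{CD}$ and $w_j\le w_j^{CD}$, so $w_iw_j\le b_{ij}$. For the second assertion, let $D$ attain the minimum defining $w_i$, and let $C$ minimize $w_j^{CD}$. Then $w_iw_j\ge w_i^{CD}w_j^{CD}\ge a_{ij}$.

\smallskip
\emph{Step 3: the error.} We have $x_ix_j\le w_iw_j+\delta$ for all $i,j$. This is clear if both vertices lie in $K$. If both are free, it follows from Lemma~\ref{lemscalar}(i), whose proviso holds by assumption. If $i$ is free and $j\in K$, then Lemma~\ref{lemscalar}(ii) gives $x_ix_j\le(w_i+\delta)w_j\le w_iw_j+\delta$, and the last case is symmetric. By~\eqref{merged},
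\[
x_ix_j\le s_is_jM_{ij}+k+\delta\qquad\text{for all }i,j .
\]
It remains to show that $x_ix_j\ge s_is_jM_{ij}-k-\delta$. If $ij$ is not an edge, the right-hand side is negative. If $ij$ is an edge, the right-hand side equals $a_{ij}-\delta$. For an edge in $K$, we have $x_ix_j\ge w_iw_j-\delta\ge a_{ij}-\delta$. For an edge of a free component, we have $x_ix_j\ge\rho(T_{ij})\rho(T_{ji})=(a_{ij}-\delta)_+$. There are no other edges, and $k+\delta=\frac{31-4\eps}{27}k$.
\end{proof}

\begin{theorem}\label{thgap}
Given a rational matrix $M$ and a rational $k>0$, one can in polynomial time either find rational $u,v$ with $\|M-uv^T\|_\infty\le\frac{31}{27}k$, or correctly report that $e(M)>k$. In particular, GAP$_c$ is solvable in polynomial time for $c\ge31/27$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg}. If it returns NO, then $e(M)>k$ by Lemma~\ref{lemcomplete}. Otherwise, apply Lemma~\ref{lemround} with $\eps=0$ and then Lemma~\ref{lemfixed}.
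\end{proof}

\section{NP-hardness of GAP$_c$ for $c<31/27$}\label{sechard}

The three factors in~\eqref{three} all equal one when $t=2/3$, $g=1$ and $k=5/6$. This describes a pair $(u_i,v_j)$ with product $4/9$ that may be $(1,4/9)$, $(4/9,1)$ or $(-2/3,-2/3)$. We build a reduction out of such pairs, starting from the following NP-complete problem~\cite{Schaefer}.

\begin{problem}\label{probsat} (ONE-IN-THREE 3-SAT)

\noindent Given: A set $Y$ of Boolean variables and a set $L$ of triples of literals.

\noindent Question: Can the variables be assigned so that each triple has exactly one true literal?
\end{problem}

Our directed graphs have no loops, but may contain two opposite arcs, which form a cycle of length two. A \emph{coloring} is a map $s\colon V\to\{-1,1\}$. An arc or a cycle is \emph{monochromatic} if $s$ is constant on its vertices. Given labels $\alpha,\beta\in\{-1,1\}^V$, we call a coloring \emph{good} if
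\begin{itemize}
\item[(i)] no two monochromatic arcs have a vertex in common, and
\item[(ii)] every monochromatic arc $(i,j)$ satisfies $s_i=\beta_i$ and $s_j=\alpha_j$.
\end{itemize}

\begin{problem}\label{probgraph} \hspace{0.1cm}

\noindent Given: A directed graph $G=(V,E)$ with labels $\alpha,\beta$ such that either (a) there is a good coloring, or (b) every coloring has a monochromatic directed cycle.

\noindent Question: Which of the two cases holds?
\end{problem}

\begin{lemma}\label{lemgraph}
Problem~\ref{probgraph} is NP-hard.
\end{lemma}

\begin{proof}
To \emph{link} two vertices means to join them by two opposite arcs. From an instance $(Y,L)$ of Problem~\ref{probsat}, we build $G$ in three steps.
\begin{itemize}\setlength{\itemindent}{0.5cm}
\item[Step 1.] Create a vertex $o$ and one vertex for each literal. Link every literal $y$ with its negation $\bar y$.
\item[Step 2.] For each $(y_1,y_2,y_3)\in L$, create a directed triangle on three new vertices, and link them with $y_1,y_2,y_3$, respectively.
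\item[Step 3.] For each $(y_1,y_2,y_3)\in L$ and each of the pairs $(y,z)=(y_1,y_2)$, $(y_1,y_3)$, $(y_2,y_3)$, create a directed triangle $h\to y'\to z'\to h$ on three new vertices. Link $h,y',z'$ with $o,\bar y,\bar z$, respectively, and set $\beta_{y'}=\alpha_{z'}=-1$.
\end{itemize}
All other labels are $1$.

Suppose that a valid assignment exists. Give the color $1$ to the true literals, and the color $-1$ to the false literals and to $o$. Color the other vertices so that linked vertices differ. A triangle of Step~2 has exactly one vertex of color $-1$. It thus has one monochromatic arc, of color $1$, which agrees with its labels. In a triangle of Step~3, the vertices $h,y',z'$ have colors $1,s_y,s_z$, and $y,z$ are not both true. Its only monochromatic arc is $(h,y')$, of color $1$, if $y$ is true; $(z',h)$, of color $1$, if $z$ is true; and $(y',z')$, of color $-1$, if both are false. In each case (ii) holds. The triangles are disjoint, so (i) holds as well, and we are in case~(a).

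Conversely, suppose that some coloring has no monochromatic directed cycle. After reversing all colors if necessary, $s_o=-1$. Linked vertices have different colors, so declaring the literals of color $1$ true defines an assignment. Each triple has at least one true literal by Step~2, and at most one by Step~3. Hence an instance without a valid assignment leads to case~(b).
\end{proof}

\begin{definition}
For an instance of Problem~\ref{probgraph}, let $\mathcal M$ be the square matrix indexed by $V$ with
\begin{itemize}
\item[(1)] $\mathcal M_{ii}=207$ for all $i$,
\item[(2)] $\mathcal M_{ij}=-103$ if $(i,j)\in E$,
\item[(3)] $\mathcal M_{ij}=27\alpha_i\beta_j$ otherwise.
\end{itemize}
\end{definition}

\begin{theorem}\label{thhard}
It is NP-hard to distinguish $e(M)\le135$ from $e(M)=155$ for square matrices with entries in $\{-103,-27,27,207\}$. In particular, GAP$_c$ is NP-hard for every $1\le c<31/27$.
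\end{theorem}

\begin{proof}
By Lemma~\ref{lemgraph}, it suffices to show that $e(\mathcal M)\le135$ in case (a) and $e(\mathcal M)=155$ in case (b).

Let $s$ be a good coloring. Put $X=2uv^T$, where
\[
(u_i,v_i)=\begin{cases}
s_i\,(4,9)&\text{if a monochromatic arc leaves $i$,}\\
s_i\,(9,4)&\text{if a monochromatic arc enters $i$,}\\
s_i\,(6,6)&\text{otherwise.}
\end{cases}
\]
This is well defined by (i). On the diagonal, $X_{ii}=72=207-135$. On a monochromatic arc, $X_{ij}=32=-103+135$. On any other arc, $-162\le X_{ij}<0$, so the error is at most $103$. Finally, (ii) implies that $\alpha_iu_i$ and $\beta_jv_j$ always lie in $[-6,9]$. Therefore
\[
\alpha_i\beta_jX_{ij}\in[-108,162]=[27-135,\,27+135],
\]
which covers the entries of type (3). Thus $e(\mathcal M)\le135$.

Now assume (b), and suppose that $\|\mathcal M-uv^T\|_\infty<155$ for some real $u,v$. Then $u_iv_i>52$ for every vertex and $u_iv_j<52$ for every arc. The coloring $s_i=\sign(u_i)=\sign(v_i)$ has a monochromatic directed cycle $i_1,\dots,i_l,i_{l+1}=i_1$. All the products $u_iv_j$ along this cycle are positive, so
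\[
52^l<\prod_{h=1}^lu_{i_h}v_{i_h}=\prod_{h=1}^lu_{i_h}v_{i_{h+1}}<52^l,
\]
a contradiction. Hence $e(\mathcal M)\ge155$, and the matrix with all entries equal to $52$ attains this error.
\end{proof}

\begin{example}
For a directed triangle with all labels equal to $1$ and the good coloring $(1,1,-1)$, the construction gives
\[
\mathcal M=\begin{pmatrix}207&-103&27\\27&207&-103\\-103&27&207\end{pmatrix},\qquad
X=\begin{pmatrix}72&32&-48\\162&72&-108\\-108&-48&72\end{pmatrix},
\]
with error $135$. Every principal $2\times2$ submatrix of $\mathcal M$ has a positive rank-one approximation with error $135$, whereas every positive rank-one approximation of $\mathcal M$ itself has error at least $155$.
\end{example}

\begin{remark}
The matrix $\mathcal M$ has order $n=1+2|Y|+12|L|$. A clause $x\vee y\vee z$ of 3-SAT can be expressed by the three triples $(\bar x,f_1,f_2)$, $(f_2,y,f_3)$, $(f_3,f_4,\bar z)$ with new variables $f_1,\dots,f_4$. Under the Exponential Time Hypothesis, 3-SAT cannot be solved in time subexponential in the number of clauses~\cite{IPZ}, so no constant ratio below $31/27$ is achievable in time $2^{o(n)}$. For comparison, trying all $2^n$ sign patterns solves the exact decision problem~\cite{GS}.
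\end{remark}

For $r=1$, the decision problem is easy if $M\ge0$ or if $G_b(M,k)$ is connected~\cite{GS}. Neither assumption helps in higher rank.

\begin{corollary}\label{corrank}
For all fixed $r\ge2$ and $1\le c<31/27$, it is NP-hard to distinguish $e_r(M)\le135$ from $e_r(M)>135c$, even if all entries of $M$ are integers larger than $135$.
\end{corollary}

\begin{proof}
Let $B$ be a square integer matrix and let $l\ge1$. For integers $\nu>2\|B\|_\infty$ and $R\ge2$, put
\[
B'=\begin{pmatrix}B&0\\0&0\end{pmatrix}+\nu zz^T,\qquad z=(1,\dots,1,R)^T .
\]
All entries of $B'$ exceed $\|B\|_\infty$, and $e_{l+1}(B')\le e_l(B)<\nu$. Let $X$ attain $e_{l+1}(B')$, and denote the last index by $*$. For $i,j\ne*$, the entries $X_{i*}$ and $X_{*j}$ are within $\nu$ of $\nu R$, and $X_{**}$ is within $\nu$ of $\nu R^2$. Hence $X_{i*}X_{*j}/X_{**}$ is within $2\nu/(R-1)$ of $\nu$. The Schur complement $(X_{ij}-X_{i*}X_{*j}/X_{**})_{i,j\ne*}$ has rank at most $l$, so
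\[
e_l(B)-\frac{2\nu}{R-1}\le e_{l+1}(B')\le e_l(B).
\]
Starting from $\mathcal M$, apply this construction $r-1$ times, choosing each $R$ so large that the total loss is less than $155-135c$. The claim follows from Theorem~\ref{thhard}.
\end{proof}

\section{Approximation algorithm with ratio $31/27$}\label{secopt}

Theorem~\ref{thgap} and bisection on $k$ give ratios arbitrarily close to $31/27$. To reach $31/27$ itself, we pay for the bisection error with the slack in Lemma~\ref{lemround}. This requires a separation bound.

\begin{lemma}\label{lemsep}
Let $M$ be a nonzero integer $m\times n$ matrix, $\mu=\|M\|_\infty$ and $\eta=\frac12(46\mu+1)^{-n}$. For every integer $N$ with $0\le N\le23\mu$, either $23e(M)=N$ or $|23e(M)-N|\ge\eta$.
\end{lemma}

\begin{proof}
Put $k=e(M)$. We may assume that $k$ is not an integer, so that $G_b(M,\kappa)$ is the same graph for all $\kappa$ near $k$. Delete its isolated vertices and fix the signs of an optimal solution; all $b_{ij}$ are then positive. By Observation~\ref{obspath}, for $\kappa$ near $k$, the system~\eqref{sys} with $\kappa$ in place of $k$ is feasible if and only if finitely many inequalities of the form
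\[
P(\kappa)=\prod_{h=1}^l(\kappa+c_h)-\prod_{h=1}^l(c'_h-\kappa)\ge0
\]
hold. Here $1\le l\le n$, the integers $c_h,c'_h$ have absolute value at most $\mu$, and all factors are positive at $\kappa=k$. By the minimality of $k$, one of these polynomials vanishes at $k$. It is strictly increasing near $k$, hence nonzero.

The polynomial $Q(\zeta)=23^lP((N+\zeta)/23)$ has integer coefficients whose absolute values sum to at most $1/\eta$, and $\zeta=23k-N$ is one of its roots. If $0<|\zeta|\le1$, then comparing the lowest nonzero term of $Q$ with the other terms gives $1\le|\zeta|/\eta$.
\end{proof}

\begin{theorem}\label{thmain}
There is a deterministic polynomial-time algorithm that, given a rational matrix $M$, computes rational vectors $u,v$ with
\[
\|M-uv^T\|_\infty\le\frac{31}{27}\,e(M).
\]
For every constant $1\le c<31/27$, achieving the ratio $c$ is NP-hard.
\end{theorem}

\begin{proof}
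The second assertion follows from Theorem~\ref{thhard}. For the first, clear denominators so that $M$ is an integer matrix. If $\rank(M)\le1$, we factor $M$ exactly. Otherwise, Lemma~\ref{lemsep} with $N=0$ gives $e(M)\ge\eta/23$. Put
\[
\eps=\left(\frac\eta{50\gamma\mu}\right)^2,\qquad\tau=\frac{\eps\eta}{200}.
\]
These are rationals of polynomial length, and $\eps\le1/100$. We return the best of the following candidates.
\begin{enumerate}
\item For each nonzero entry $M_{ij}$, apply Theorem~\ref{thgap} with $k=\frac{15}{23}|M_{ij}|$, and keep the approximation if one is found.
\item Start with $k_-=0$ and $k_+=\mu$. While $k_+-k_->\tau$, run Algorithm~\ref{alg} at the midpoint, and let the midpoint replace $k_-$ if the answer is NO and $k_+$ otherwise. At the end, take the signing returned for $k=k_+$. By Lemmas~\ref{lemround} and~\ref{lemfixed}, compute an approximation with error at most $\frac{31-4\eps}{27}k_+$ if~\eqref{far} holds, and at most $\frac{31}{27}k_+$ if it does not.
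\end{enumerate}
Throughout the bisection, $k_-<e(M)$ by Lemma~\ref{lemcomplete}, and Algorithm~\ref{alg} returns a signing for $k_+$. The total running time is polynomial.

If $23e(M)=15|M_{ij}|$ for some $i,j$, then a candidate of the first kind has the required error. If $k_+\le e(M)$, then the second candidate does. In the remaining case, $e(M)<k_+<e(M)+\tau$, and Lemma~\ref{lemsep} gives, for all $i,j$,
\[
\left|\frac{|M_{ij}|}{k_+}-\frac{23}{15}\right|=\frac{\big|15|M_{ij}|-23k_+\big|}{15k_+}\ge\frac{\eta-23\tau}{15\mu}\ge\frac\eta{30\mu}>\gamma\sqrt\eps .
\]
So~\eqref{far} holds, and the second candidate has error at most
\[
\frac{31k_+-4\eps k_+}{27}\le\frac{31e(M)+31\tau-4\eps\eta/23}{27}\le\frac{31}{27}\,e(M),
\]
because $31/200<4/23$.
\end{proof}

\section{Conclusion}

We have shown that, unless $\mathrm P=\mathrm{NP}$, the best ratio achievable in polynomial time for rank-one $\ell_\infty$ LRA is exactly $31/27$ (Theorem~\ref{thmain}). Once the largest entry of the approximation is guessed, testing the undetermined signs in pairs loses at most this factor (Theorem~\ref{thgap}), and the configuration on which the loss occurs is rich enough to encode an NP-complete problem (Theorem~\ref{thhard}). The lower bound carries over to positive matrices for every fixed $r\ge2$ (Corollary~\ref{corrank}), where we do not claim that it is optimal. We have not tried to optimize the running time of the algorithm.

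\end{document}
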